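\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{a4wide,parskip,amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}

\title{A short proof of the synthetic Lorentzian\\ Cartan-Hadamard theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Cartan-Hadamard theorem of D.~Er\"os and S.~Gieger for globally hyperbolic, locally concave and future one-connected Lorentzian (pre-)length spaces. The radar distance to a timelike geodesic is convex along nearby timelike geodesics, and this makes every timelike geodesic a strict local maximum of the length. An elementary mountain pass argument then shows that no two of them are timelike homotopic. We obtain the theorem in full, including the continuous dependence of geodesics on their endpoints and the globalization of concavity.
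\end{abstract}

\tableofcontents

\section{Introduction}

In a complete, simply connected Riemannian manifold of non-positive sectional curvature, any two points are joined by exactly one geodesic. This form of the Cartan-Hadamard theorem needs no smooth structure: it is enough that the distance between nearby geodesics be a convex function. The resulting statement is due to M.~Gromov. It was proved by W.~Ballmann \cite{Ballmann} for locally compact spaces and by S.~Alexander and R.~Bishop \cite{AB} in general.

\begin{thm}[Metric Cartan-Hadamard]
In a complete, simply connected and locally convex length space, there is exactly one geodesic between any two points, and it depends continuously on them.
\end{thm}

For spacetimes, the natural hypotheses are global hyperbolicity and future one-connectedness, the analog of simple connectedness for timelike curves. The following result, with the sign convention of \cite[Ch.~11]{BEE}, comes out of the Morse theory of timelike geodesics developed by K.~Uhlenbeck \cite{Uhlenbeck}.

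\begin{thm}[Smooth Lorentzian Cartan-Hadamard]
If a globally hyperbolic spacetime is future one-connected and its timelike sectional curvature is non-negative, then any two points $x\ll y$ in it are the endpoints of exactly one timelike geodesic.
\end{thm}

D.~Er\"os and S.~Gieger \cite{EG} brought these two results together in the Lorentzian length spaces of M.~Kunzinger and C.~S\"amann \cite{KS}, where concavity of the time separation takes over the role of convexity of the distance.

\begin{thm}[Synthetic Lorentzian Cartan-Hadamard]\label{thm:intro}
Suppose that a regular Lorentzian length space is globally hyperbolic, locally concave and future one-connected. Then any two points $x\ll y$ in it are the endpoints of exactly one timelike geodesic, and this geodesic depends continuously on $(x,y)$.
\end{thm}

Our aim is a simpler proof of this theorem in its strongest form \cite[Thm.~4.8]{EG}, which covers pre-length spaces and includes the globalization of concavity, see Theorem~\ref{thm:main}. The original proof, the only one we know of, follows the metric pattern. It shows that a geodesic persists when its endpoints are perturbed, which takes an auxiliary prolongation of the geodesic and an iterated midpoint construction. It then continues the perturbed geodesics over whole comparison diamonds, and finally patches these families together to turn a timelike homotopy into a homotopy of geodesics \cite[Thm.~3.1, Lem.~4.4, Prop.~4.6]{EG}.

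We need none of these three results, because our uniqueness proof keeps the endpoints fixed. It has two steps. First, the radar distance to a timelike geodesic is convex near that geodesic, so every timelike geodesic is a strict local maximum of the length. Second, between two homotopic timelike geodesics there would be a mountain pass, that is, a timelike geodesic which is not a strict local maximum. The curvature assumption is applied only once in this argument, in Lemma~\ref{lem:radar}. Existence and continuity follow from compactness.

Several of the ideas have precedents. D.~Burago and S.~Ivanov \cite[Thm.~3.1]{BI} showed that in a proper length space with locally unique geodesics, strict local minimality of all geodesics implies uniqueness in each homotopy class, and our two steps correspond to theirs. They iterate a midpoint shortening map, under which the edges of a polygon stay small. The time separation offers no such control, so we use instead a minimax over connected sets in the manner of R.~Courant \cite[Ch.~VI]{Courant}. Radar coordinates are classical in relativity, and their convexity is akin to the convexity of capsules studied for Berwald spacetimes in \cite{BEOR}. From \cite{EG} we keep three devices: maximizing length in a tube of diamonds, deforming a curve by a growing chord, and globalizing concavity one endpoint at a time. No result of these works is used in the proofs.

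Section~\ref{sec:prelim} contains the definitions and the standard consequences of compactness. The first step is carried out in Section~\ref{sec:local}. The second is carried out in Section~\ref{sec:global}, where we also globalize concavity and assemble the theorem.

\section{Preliminaries}\label{sec:prelim}

Our terminology is that of \cite{KS,EG}. A \emph{Lorentzian pre-length space} is a metric space $(X,d)$ equipped with a preorder $\leq$, a transitive relation $\ll$ contained in $\leq$, and a lower semicontinuous function $\tau\colon X\times X\to[0,\infty]$ which is positive exactly on the pairs $x\ll y$ and satisfies
\[
\tau(x,z)\geq\tau(x,y)+\tau(y,z)\qquad\text{whenever }x\leq y\leq z.
\]
It follows that $\ll$ is open, and that each of $x\ll y\leq z$ and $x\leq y\ll z$ implies $x\ll z$ (\emph{push-up}). We write $I(x,y)=\{p\mid x\ll p\ll y\}$ and $J(x,y)=\{p\mid x\leq p\leq y\}$.

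Curves are defined on compact intervals and are future-directed. A non-constant Lipschitz curve $c$ is \emph{causal} if $c(s)\leq c(t)$ for all $s<t$, and \emph{timelike} if $c(s)\ll c(t)$ for all $s<t$. We identify a curve with its reparametrizations and discard intervals on which it is constant. When taking limits, we also admit a single point as a causal curve. The \emph{length} $L(c)$ is the infimum of $\sum_i\tau(c(t_{i-1}),c(t_i))$ over all partitions. It is additive under concatenation and at most the time separation of the endpoints. If it equals the latter, $c$ is a \emph{maximizer}. A \emph{geodesic} is a causal curve which is a maximizer near each parameter value. The space $X$ is called
\begin{itemize}[label=--,itemsep=0pt]
\item \emph{strongly causal} if the sets $I(x,y)$ are a subbasis of its topology (so they cover $X$);
\item \emph{globally hyperbolic} if the sets $J(x,y)$ are compact and the causal curves in any given compact set have uniformly bounded $d$-length;
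\item \emph{locally causally closed} if every point has a neighborhood on which $\leq$ is closed;
\item \emph{regular} if every maximizer between timelike related points is timelike (regularly localizable spaces have this property \cite[Thm.~3.18]{KS});
\item \emph{timelike path-connected} if any two points $x\ll y$ are joined by a timelike curve;
\item \emph{future one-connected} if it is timelike path-connected and any two timelike curves with the same endpoints are \emph{timelike homotopic}, i.e., homotopic through timelike curves with these endpoints.
\end{itemize}
About \emph{Lorentzian length spaces} we need only the following. By definition, they are locally causally closed, and $\tau(x,y)$ is the supremum of the lengths of causal curves from $x$ to $y$. If such a space is globally hyperbolic, then it is strongly causal and $\tau$ is finite and continuous \cite[Thms.~3.26, 3.28]{KS}.

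\begin{defin}[{\cite[Def.~2.1]{EG}}]\label{def:concave}
The space $X$ is \emph{locally concave} if every point has a \emph{comparison neighborhood}, meaning a neighborhood $U$ with the following properties.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item $\tau$ is continuous on $U\times U$.
\item Any two points $p\ll q$ of $U$ are joined by a maximizer in $U$.
\item Let $\alpha,\beta\colon[0,1]\to U$ be timelike maximizers, parametrized proportionally to length, such that for each $i\in\{0,1\}$ either $\alpha(i)\ll\beta(i)$ or $\alpha(i)=\beta(i)$. Then
\begin{equation}\label{eq:concave}
\tau(\alpha(t),\beta(t))\geq(1-t)\,\tau(\alpha(0),\beta(0))+t\,\tau(\alpha(1),\beta(1))\qquad\text{for }t\in[0,1].
\end{equation}
\end{enumerate}
If $U=X$ has these properties, $X$ is \emph{globally concave}.
\end{defin}

The version of (iii) for two past-directed maximizers follows by reversing the parameter.

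\textbf{Standing assumptions.} From now on, $X$ is a globally hyperbolic, strongly causal, locally causally closed, regular, timelike path-connected and locally concave Lorentzian pre-length space. These assumptions are invariant under time reversal.

By push-up, a finite intersection of sets $I(x,y)$ is \emph{causally convex}: together with $p$ and $q$, it contains $J(p,q)$. So every point has arbitrarily small causally convex open neighborhoods. Hence $\leq$ is antisymmetric, causal curves are injective, and timelike path-connectedness gives $\tau(p,p)=0$. Properties (i)--(iii) pass to causally convex open subsets. We therefore take all comparison neighborhoods to be \emph{open and causally convex, with $\tau$ finite on them}, and we can choose them as small as we like.

In particular, all lengths are finite, and subarcs of maximizers are maximizers. Along a timelike geodesic, the length grows strictly and, by (i), continuously. We always parametrize timelike geodesics on $[0,1]$ proportionally to length.

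\begin{lem}\label{lem:character}
A geodesic is timelike if and only if its length is positive.
\end{lem}

\begin{proof}
Divide the geodesic into at least two arcs, so that any two adjacent ones form a maximizer. If the geodesic is timelike, each arc has positive length. Conversely, if one arc has positive length, then its union with a neighbor is timelike by regularity, so the neighbor has positive length too. By induction all arcs are timelike.
\end{proof}

Next, we recall the limit curve theorem, cf.\ \cite[Thm.~3.7, Prop.~3.17]{KS}.

\begin{lem}\label{lem:limit}
Any sequence of causal curves in a compact set has a subsequence $(c_n)$ which, suitably parametrized, converges uniformly to a causal curve $c$ with $L(c)\geq\limsup L(c_n)$.
\end{lem}

\begin{proof}
Parametrized on $[0,1]$ proportionally to $d$-length, the curves are uniformly Lipschitz, so the Arzel\`a-Ascoli theorem applies. The limit is causal by local causal closedness and transitivity. For every sufficiently fine partition, Definition~\ref{def:concave}(i) gives
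\[
\limsup_n L(c_n)\leq\lim_n\sum_i\tau(c_n(t_{i-1}),c_n(t_i))=\sum_i\tau(c(t_{i-1}),c(t_i)).
\]
The infimum of these sums is $L(c)$, since refining a partition does not increase its sum.
\end{proof}

For $x\ll y$, let $\cC(x,y)$ be the set of causal curves from $x$ to $y$. They lie in $J(x,y)$ and are determined by their images, so the Hausdorff distance is a metric on $\cC(x,y)$. By Lemma~\ref{lem:limit}, \emph{$\cC(x,y)$ is compact and $L$ is upper semicontinuous on it}. Applied to sequences converging to a curve $c$, the lemma also shows that if $c$ visits finitely many disjoint open sets in a certain order, then so do all curves near $c$.

\begin{prop}\label{prop:longest}
Let $x\ll y$.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item $\cC(x,y)$ contains a longest curve, and every longest curve is a timelike geodesic.
\item Suppose that the longest curve $\gamma\in\cC(x,y)$ is unique. If $x_n\to x$, $y_n\to y$ and $\gamma_n$ is a longest curve in $\cC(x_n,y_n)$, then $\gamma_n\to\gamma$ uniformly.
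\end{enumerate}
\end{prop}

\begin{proof}
(i) Cutting a timelike curve from $x$ to $y$ into short arcs and replacing these by maximizers, we get a curve of positive length. Thus $L$ attains a positive maximum on $\cC(x,y)$. On a longest curve, a subarc whose endpoints $p,q$ lie in a comparison neighborhood has length $\tau(p,q)$: this is trivial if $\tau(p,q)=0$, and otherwise the subarc competes with a maximizer. Now apply Lemma~\ref{lem:character}.

(ii) Choose $x^-\ll x$ and $y^+\gg y$. For large $n$, the curve $\gamma_n$ lies in the compact set $J(x^-,y^+)$. For small $\eps>0$, we eventually have $x_n\ll\gamma(\eps)$ and $\gamma(1-\eps)\ll y_n$, and hence $L(\gamma_n)\geq(1-2\eps)L(\gamma)$. So $\liminf L(\gamma_n)\geq L(\gamma)$.

It suffices to show that if $t_n\to t$ and $\gamma_n(t_n)\to z$ along a subsequence, then $z=\gamma(t)$. Lemma~\ref{lem:limit}, applied to $\gamma_n|_{[0,t_n]}$ and $\gamma_n|_{[t_n,1]}$, yields causal curves from $x$ to $z$ and from $z$ to $y$ of lengths at least $tL(\gamma)$ and $(1-t)L(\gamma)$. Their concatenation must be $\gamma$, and both bounds must be equalities. Thus $z=\gamma(t)$.
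\end{proof}

\section{Local Maximality and Uniqueness}\label{sec:local}

The goal of this section is the following result.

\begin{thm}\label{thm:local}
Every timelike geodesic $\gamma$ from $x$ to $y$ is a strict local maximum of $L$ on $\cC(x,y)$.
\end{thm}

To prove it, we assign to $p\in J(x,y)$ its \emph{radar coordinates}
\[
u(p):=\max\{s\mid\gamma(s)\leq p\},\qquad v(p):=\min\{s\mid p\leq\gamma(s)\}.
\]
The extrema exist because $J(x,p)$ and $J(p,y)$ are closed. Both functions are non-decreasing along causal curves. By push-up and openness of $\ll$, for $s\in[0,1]$ we have
\begin{equation}\label{eq:radar}
u(p)>s\iff\gamma(s)\ll p,\qquad\qquad v(p)<s\iff p\ll\gamma(s).
\end{equation}
These conditions are open in $p$, while $\{u\geq s\}=J(\gamma(s),y)$ and $\{v\leq s\}=J(x,\gamma(s))$ are closed. So $u$ and $v$ are continuous. Since $\gamma(u(p))\leq p\leq\gamma(v(p))$, the \emph{radar distance} $v-u$ is non-negative and vanishes exactly on $\gamma$.

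Fix $h>0$ such that every subarc of $\gamma$ of parameter length at most $2h$ is a maximizer and lies in a comparison neighborhood. The tube
\[
T:=\{p\in J(x,y)\mid v(p)-u(p)\leq h\}
\]
is a compact neighborhood of $\gamma$ in $J(x,y)$.

\begin{lem}\label{lem:radar}
The function $u$ is concave, and $v$ is convex, along
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item every timelike maximizer $\sigma$ in $J(x,y)$ whose endpoints $p\ll q$ satisfy $v(q)-u(p)<2h$;
\item every timelike geodesic in $T$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Suppose first that $u(p)>0$. Take $s\in[0,u(p))$ with $v(q)-s<2h$, and take $s'\in(s,u(q))$. Then $\gamma|_{[s,v(q)]}$ is a maximizer in a comparison neighborhood, which also contains $\sigma$ by causal convexity. As $\gamma(s)\ll p$ and $\gamma(s')\ll q$, inequality \eqref{eq:concave} for $\gamma|_{[s,s']}$ and $\sigma$ gives
\[
\gamma\big((1-t)s+ts'\big)\ll\sigma(t).
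\]
Letting $s'\to u(q)$ and $s\to u(p)$, we obtain $u(\sigma(t))\geq(1-t)u(p)+tu(q)$.

In general, this argument applies to every subarc $\sigma|_{[r,r']}$ with $r>0$, because $x\ll\sigma(r)$. So $u\circ\sigma$ is concave on $(0,1]$, and by continuity on $[0,1]$. Time reversal gives the claim for $v$.

(ii) Sufficiently short subarcs are as in (i), and concavity and convexity are local properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
The curves contained in $T$ form a compact neighborhood of $\gamma$ in $\cC(x,y)$. Let $\beta$ be any longest curve among them. We show that $\beta=\gamma$.

The endpoints $p,q$ of a sufficiently short subarc of $\beta$ lie in a comparison neighborhood and satisfy $v(q)-u(p)<2h$. If $\tau(p,q)>0$, they are joined by a timelike maximizer. It stays in $T$, since $v-u$ is convex along it by Lemma~\ref{lem:radar}(i). Hence the subarc has length $\tau(p,q)$, which is also true if $\tau(p,q)=0$. So $\beta$ is a geodesic, and it is timelike because $L(\beta)\geq L(\gamma)>0$.

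By Lemma~\ref{lem:radar}(ii), the non-negative function $v-u$ is convex along $\beta$. It vanishes at both ends, hence everywhere. Thus $\beta$ runs from $x$ to $y$ within the arc $\gamma$, and so $\beta=\gamma$.
\end{proof}

\begin{cor}\label{cor:chord}
Two points $p\ll q$ of a comparison neighborhood are joined by exactly one maximizer $[p,q]$, and it depends continuously on $(p,q)$.
\end{cor}

\begin{proof}
If $\gamma$ is a maximizer from $p$ to $q$, we may take $h=1$ above. Then $T=J(p,q)$, so the preceding proof shows that $\gamma$ is the only longest curve in $\cC(p,q)$. Continuity follows from Proposition~\ref{prop:longest}(ii).
\end{proof}

\section{Globalization}\label{sec:global}

The next lemma says that only a geodesic can prevent us from lengthening a connected family of curves. By a \emph{polygon} we mean a concatenation of maximizers $[p,q]$ as in Corollary~\ref{cor:chord}.

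\begin{lem}\label{lem:raise}
Let $\ell\geq0$, and let $Z\subseteq\cC(x,y)$ be a connected set on which $L\geq\ell$ and which contains no geodesic of length $\ell$. Then any two timelike curves in $Z$ of length greater than $\ell$ lie in a connected subset of $\cC(x,y)$ on which $\inf L>\ell$.
\end{lem}

\begin{proof}
Let $\cT$ be the set of all timelike curves in $\cC(x,y)$ of length greater than $\ell$. Call two of them \emph{equivalent} if they lie in a connected subset of $\cC(x,y)$ on which $\inf L>\ell$. This is an equivalence relation.

\textbf{Claim 1:} If $p\ll q$ lie on $\alpha\in\cT$ and in a common comparison neighborhood, then replacing the arc between them by $[p,q]$ gives an equivalent curve. Consequently, two curves in $\cT$ which differ only between $p$ and $q$ are equivalent.

Let $z$ run along $\alpha$ from $p$ to $q$, and replace the arc from $p$ to $z$ by $[p,z]$. The resulting curves have length at least $L(\alpha)$. They depend continuously on $z$: for $z\neq p$ by Corollary~\ref{cor:chord}, and at $z=p$ because $p$ has arbitrarily small causally convex neighborhoods.

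\textbf{Claim 2:} Every $c\in Z$ lies in the closure of $\cT$ and has a neighborhood which meets only one equivalence class.

Let $\eps>0$. Choose successive points $x=a_0,a_1,\dots,a_N=y$ on $c$, with $N\geq2$, such that
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item any three consecutive ones lie in a comparison neighborhood of diameter less than $\eps$;
\item $\sum_i\tau(a_{i-1},a_i)>\ell$.
\end{enumerate}
If $L(c)>\ell$, any sufficiently fine partition will do. If $L(c)=\ell$, then $c$ is not a geodesic, so it has arbitrarily short subarcs which are not maximizers, and we use one of these as a piece of the partition. Choose disjoint open sets $V_i\ni a_i$ so small that (a) and (b) persist, with the same comparison neighborhoods, when each $a_i$ is replaced by any point of $V_i$.

Some pairs $a_{i-1},a_i$ may fail to be timelike related, and we repair this by push-up. By (b), there is an index $0<j<N$ with $a_{j-1}\ll a_j$ or $a_j\ll a_{j+1}$. Moving $a_j$ slightly along a timelike curve joining this pair, we get $b_j\in V_j$ with $a_{j-1}\ll b_j\ll a_{j+1}$. For $i=j+1,\dots,N-1$ in turn, pick $b_i\in V_i$ in the interior of a timelike curve from $b_{i-1}$ to $a_i$. Then $b_{i-1}\ll b_i\ll a_{i+1}$. Proceed in the same way towards the past, and put $b_0=x$, $b_N=y$. We obtain $b_0\ll\dots\ll b_N$ with
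\begin{equation}\label{eq:zip}
a_{i-1}\ll b_i\quad\text{for }0<i\leq j,\qquad\qquad b_i\ll a_{i+1}\quad\text{for }j\leq i<N.
\end{equation}
The polygon $\beta$ with vertices $b_i$ belongs to $\cT$ by (b), and it is $\eps$-close to $c$ by (a) and causal convexity. As $\eps$ was arbitrary, $c$ lies in the closure of $\cT$.

Now keep $\beta$ fixed. Since $\ll$ is open, every $\alpha\in\cT$ sufficiently close to $c$ passes through points $x=a_0'\ll\dots\ll a_N'=y$, with $a_i'\in V_i$, which satisfy \eqref{eq:zip} in place of the $a_i$. By Claim~1, $\alpha$ is equivalent to the polygon with vertices $a_i'$. Exchange $a_i'$ for $b_i$, one index at a time, in the order
\[
j,\ j+1,\ \dots,\ N-1,\quad j-1,\ j-2,\ \dots,\ 1.
\]
At each stage, consecutive vertices are timelike related by \eqref{eq:zip}, so by (a) and (b) they span a polygon in $\cT$. An exchange alters this polygon only between the two neighboring vertices, and thus preserves its class by (a) and Claim~1. Hence $\alpha$ is equivalent to $\beta$, which proves Claim~2.

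By Claim~2, each $c\in Z$ lies in the closure of exactly one class, and this class is a locally constant function of $c$. It is constant because $Z$ is connected. So all curves in $Z\cap\cT$ are equivalent.
\end{proof}

We can now run the mountain pass argument.

\begin{prop}\label{prop:unique}
Two timelike geodesics $\gamma_0,\gamma_1\in\cC(x,y)$ which are timelike homotopic coincide.
\end{prop}

\begin{proof}
Suppose that $\gamma_0\neq\gamma_1$. For $\lambda\leq L(\gamma_0)$, let $Z_\lambda$ be the connected component of $\gamma_0$ in the compact set $\{L\geq\lambda\}\subseteq\cC(x,y)$, and put
\[
\ell:=\sup\{\lambda\leq L(\gamma_0)\mid\gamma_1\in Z_\lambda\}.
\]
The curves of a timelike homotopy form a connected subset of $\cC(x,y)$, and by Lemma~\ref{lem:character} none of them is a geodesic of length $0$. So Lemma~\ref{lem:raise}, applied at level $0$, shows that $\ell>0$.

The set $Z:=\bigcap_{\lambda<\ell}Z_\lambda$ is a nested intersection of compact connected sets, and hence connected. It contains $\gamma_0$ and $\gamma_1$, so it has no isolated points, and $L\geq\ell$ on $Z$. A geodesic of length $\ell$ in $Z$ would be timelike, and therefore isolated in $Z$ by Theorem~\ref{thm:local}. So there is no such geodesic. In particular, $\gamma_0$ and $\gamma_1$ are longer than $\ell$. Lemma~\ref{lem:raise} now gives $\gamma_1\in Z_\lambda$ for some $\lambda>\ell$, a contradiction.
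\end{proof}

The radar coordinates also yield the globalization of concavity.

\begin{prop}\label{prop:concave}
If $X$ is a Lorentzian length space in which any two points $x\ll y$ are joined by exactly one timelike geodesic $\gamma_{xy}$, then $X$ is globally concave.
\end{prop}

\begin{proof}
Here $\tau$ is finite and continuous. By Proposition~\ref{prop:longest}, $\gamma_{xy}$ is the unique longest curve in $\cC(x,y)$, hence a maximizer, and it depends continuously on $(x,y)$. Only \eqref{eq:concave} remains to be shown. Fix $t\in(0,1)$. We claim that
\begin{equation}\label{eq:oneend}
\tau(\gamma_{xz}(t),\gamma_{xy}(t))\geq t\,\tau(z,y)\qquad\text{whenever }x\ll z\ll y\text{ or }x\ll z=y.
\end{equation}
First fix $x\ll y$, and let $v$ and $T$ be associated with $\gamma:=\gamma_{xy}$ as in Section~\ref{sec:local}. If $z\in I(x,y)$ is close enough to $y$, then $\alpha:=\gamma_{xz}$ lies in $T$, and for each $s$ the points $\alpha(s)$ and $\gamma(s)$ share a comparison neighborhood. By Lemma~\ref{lem:radar}(ii), we have $v(\alpha(s))\leq s\,v(z)<s$ for $s>0$, so $\alpha(s)\ll\gamma(s)$ by \eqref{eq:radar}. Thus \eqref{eq:concave} applies to short subarcs of $\alpha$ and $\gamma$. It shows that $s\mapsto\tau(\alpha(s),\gamma(s))$ is locally concave, and hence concave. This proves \eqref{eq:oneend} for $z$ near $y$.

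For arbitrary $z\in I(x,y)$, the points $w$ of $\gamma_{zy}$ such that \eqref{eq:oneend} holds for the pair $(w,y)$ form a closed set containing $y$. Let $w$ be the first of them. If $w\neq z$, then for $w'$ slightly before $w$, the local case and the reverse triangle inequality give
\[
\tau(\gamma_{xw'}(t),\gamma_{xy}(t))\geq t\,\tau(w',w)+t\,\tau(w,y)=t\,\tau(w',y),
\]
contrary to the choice of $w$. So $w=z$, and \eqref{eq:oneend} follows.

Finally, let $\gamma_{x_0y_0}$ and $\gamma_{x_1y_1}$ be as in Definition~\ref{def:concave}(iii). By \eqref{eq:oneend} and its time reversal,
\[
\tau(\gamma_{x_0y_0}(t),\gamma_{x_0y_1}(t))\geq t\,\tau(y_0,y_1),\qquad
\tau(\gamma_{x_0y_1}(t),\gamma_{x_1y_1}(t))\geq(1-t)\,\tau(x_0,x_1).
\]
In each inequality, the two points on the left are equal or timelike related. The reverse triangle inequality therefore yields \eqref{eq:concave}.
\end{proof}

Altogether, we arrive at \cite[Thm.~4.8]{EG}. It contains Theorem~\ref{thm:intro}, since globally hyperbolic Lorentzian length spaces are strongly causal and locally causally closed.

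\begin{thm}[Synthetic Lorentzian Cartan-Hadamard Theorem]\label{thm:main}
Suppose that a regular Lorentzian pre-length space $X$ is globally hyperbolic, strongly causal, locally causally closed, locally concave and future one-connected. Then:
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item Any two points $x\ll y$ are joined by exactly one timelike geodesic $\gamma_{xy}$.
\item The map $(x,y,t)\mapsto\gamma_{xy}(t)$ is continuous.
\item If $X$ is a Lorentzian length space, it is globally concave.
\end{enumerate}
\end{thm}

\begin{proof}
The standing assumptions hold, as future one-connectedness includes timelike path-connectedness. In (i), existence is Proposition~\ref{prop:longest}(i) and uniqueness is Proposition~\ref{prop:unique}. In particular, $\gamma_{xy}$ is the only longest curve in $\cC(x,y)$, so Proposition~\ref{prop:longest}(ii) gives (ii). Part (iii) is Proposition~\ref{prop:concave}.
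\end{proof}

\begin{rem}
As in \cite{EG}, uniqueness refers to timelike geodesics, and it does not extend to null ones. Give $\R^3$ the coordinatewise order and put $\tau(x,y)=\prod_i(y_i-x_i)^{1/3}$ for $x\leq y$. The geometric mean is concave and the maximizers between timelike related points are the straight segments, so this space satisfies all hypotheses of Theorem~\ref{thm:main}. Yet the broken line through $(0,0,0)$, $(1,0,0)$, $(1,1,0)$ and $(1,1,1)$ is a geodesic of length zero between timelike related points.
\end{rem}

\end{document}
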